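# Thermodynamic bound on the induced cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vacuum that adjusts itself so that constant energy does not gravitate must also respond to ordinary matter. We find how small this response can be. In a flat Universe filled with matter of pressure $P=(\gamma-1)\rho$ we write $3H^2=G(\gamma)\rho$. We assume that the vacuum introduces no scale into the expansion, and that it is either passive or has a single stable homogeneous mode. A dispersion relation then gives three results. (i) If constant energy is cancelled, $(2+\gamma)^2G/\gamma$ cannot decrease with $\gamma$, so that $G_{\rm radiation}/G_{\rm dust}\ge 27/25$. (ii) The induced vacuum energy is then at least $1/26$ of the matter density, in magnitude, in one of the two eras. (iii) If radiation and dust gravitate equally in a passive vacuum, constant energy gravitates with its full weight. Lorentz invariance is not assumed and dissipation is allowed. An explicit action reaches both numbers. For vacua with one mode we find all possible smooth functions $G(\gamma)$.

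## 1 Introduction

The energy of the vacuum is expected to be enormous, yet it hardly curves our Universe. Weinberg showed that fields which settle to constant values cannot remove it without fine tuning [1].

Volovik [2] argued from the thermodynamics of quantum liquids that the gravitating vacuum energy $\Lambda$ vanishes in equilibrium. In a perturbed vacuum it should be non-zero and comparable to the perturbation, whatever the microscopic physics. He verified this for the Einstein, de Sitter and Gödel Universes, where $\Lambda$ is constant. For an evolving Universe he added relaxation terms to the Einstein equations and found a solution $\Lambda=(\alpha-1)\rho$, in units $8\pi G_N=1$. The coefficient $\alpha$ was left undetermined, and nothing excluded $\alpha=1$. Thus the statement that $\Lambda$ is of the order of $\rho$ remained a property of examples.

Later work produced $q$-theory [3] and self-tuning scalar fields [4–7]. These fields tend to screen matter together with the vacuum energy [4, 8], or to admit a matter era only as a transient stage [6, 7]. Carroll and Mersini pointed out that a law $H^2\propto\rho+P$ would ignore vacuum energy [9]. Afshordi's gravitational aether realizes this law, at the price that radiation gravitates $4/3$ times more strongly than dust [10]. To our knowledge it has not been determined whether such a price is unavoidable, or how low it can be.

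The closest general result is that of Niedermann and Padilla [11]. They used a positive spectral density to show that self-tuning conflicts with solar-system gravity. Their argument concerns Lorentz-invariant theories on maximally symmetric backgrounds, and nonlinear screening evades it. We take from them the use of spectral positivity, and from Ref. [12] the view of gravity as a filter. We apply these ideas to the radiation and matter eras themselves, so that neither Lorentz invariance nor short-distance gravity enters.

Our main result, for the vacua specified in Secs. 2 and 3, is

$$
\frac{d\ln G}{d\gamma}\ \ge\ (1-r)\,\frac{2-\gamma}{\gamma(2+\gamma)} , \tag{1}
$$

where $r$ is the gravitational weight of constant energy relative to that of the dominant matter. It turns the order-of-magnitude statement of Ref. [2] into a sharp lower bound for evolving Universes. We derive it in Sec. 4 and show in Sec. 5 that it cannot be improved.

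## 2 Expansion as the response of the vacuum

### 2.1 Scaling Universes

We consider a flat expanding Robertson–Walker Universe and set $8\pi G_N=1$. The time variable is $n=\ln a$, and a prime denotes $d/dn$. Matter is conserved and couples only to the metric. It is therefore described by one function $\rho(n)$, with pressure $P=-\rho-\rho'/3$. Everything else, including the gravitational field, is called the vacuum. The gravitating vacuum energy is $\Lambda=3H^2-\rho$.

We impose two conditions.

(i) *Matter drives the expansion.* For every $\gamma$ between $1$ (dust) and $4/3$ (radiation), and for any normalization of $\rho\propto a^{-3\gamma}$, there is a solution with

$$
3H^2=G(\gamma)\,\rho ,\qquad \Lambda=(G-1)\rho . \tag{2}
$$

The function $G$ is positive and continuously differentiable. It plays the role of $\alpha$ in Ref. [2].

(ii) *The response is causal and stable, and contains no scale.* If $\rho$ is multiplied by $1+s(n)$ with small $s$, then $h=\delta\ln H^2$ is given by

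$$
h(n)=\int_0^\infty K(\ell)\,s(n-\ell)\,d\ell . \tag{3}
$$

The kernel is real and decays exponentially. It may depend on $\gamma$, and may contain $\delta(\ell)$ and its derivatives. Equation (3) also describes the passage to a neighbouring solution of the family (2).

The source $s=e^{\lambda n}$ produces $h=R(\lambda)e^{\lambda n}$, where

$$
R(\lambda)=\int_0^\infty K(\ell)e^{-\lambda\ell}d\ell . \tag{4}
$$

In general relativity $G=1$ and $R=1$.

### 2.2 Weight of constant energy

Let us add a small constant $\epsilon$ to $\rho$. Then $s=\epsilon/\rho\propto e^{3\gamma n}$, and

$$
\delta(3H^2)=r\,G\,\epsilon ,\qquad r=R(3\gamma). \tag{5}
$$

If $\epsilon$ appears at a finite time, as in a phase transition, $h$ acquires in addition only a decaying transient.

The unperturbed $3H^2$ tends to zero. In linear theory the scaling Universe therefore survives a shift of the vacuum energy only if $r=0$. A vacuum with $r=0$ for all $\gamma$ in our interval will be called *self-tuning*.

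### 2.3 Response to the equation of state

A constant $s$ changes only the normalization of $\rho$. A small change of $\gamma$ corresponds to $s=-3n\,\delta\gamma$. For this source Eq. (2) gives $h=s+\delta\gamma\,d\ln G/d\gamma$, while Eq. (3) gives $h=-3\delta\gamma\,[\,nR(0)+\partial_\lambda R(0)\,]$. Hence

$$
R(0)=1,\qquad \frac{d\ln G}{d\gamma}=-3\,\partial_\lambda R(0). \tag{6}
$$

The weight of constant energy and the variation of $G$ are thus properties of the same function. To relate them we need the energy of the vacuum.

## 3 Energy of the perturbed vacuum

### 3.1 Vacuum with an action

Let us start with a vacuum described by an action with finitely many homogeneous variables $(q,p)$. In canonical form

$$
S=\int\left(p_n\,dn+p\cdot dq-\mathcal C\,dt\right),\qquad
\mathcal C=\mathcal C_0(n,p_n,q,p)+a^3\rho(n).
$$

The lapse, which is absorbed in $dt$, imposes $\mathcal C=0$. Since $\partial\mathcal C/\partial p_n=H\neq0$, this constraint can be solved as $p_n=-\mathcal H$, which gives

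$$
S=\int\left(p\cdot q'-\mathcal H\right)dn ,\qquad
\frac{\partial\mathcal H}{\partial\rho}=\frac{a^3}{H}. \tag{7}
$$

The scale factor has become the clock, so its negative kinetic energy no longer appears.

By Eq. (7), $\delta S/\delta s=-(a^3\rho/H)(1-h/2)$ to first order, where the prefactor is evaluated on the solution (2). This prefactor is proportional to $a^\Gamma$, with

$$
\Gamma=3-\tfrac32\gamma . \tag{8}
$$

The generalized force and its conjugate displacement are therefore

$$
\sigma=a^{\Gamma/2}s,\qquad O=a^{\Gamma/2}h . \tag{9}
$$

For a vacuum with an action, absence of a scale means that the deviations $X$ from the scaling solution can be measured in scale-invariant variables. In these variables the quadratic action is $a^\Gamma$ times a form with constant coefficients. We put $Y=a^{\Gamma/2}X$ and drop total derivatives and a positive overall factor. Then

$$
S_2=\int\left(\tfrac12Y\cdot\Omega Y'-\tfrac12Y\cdot EY+\sigma\,b\cdot Y+\tfrac12\kappa\sigma^2\right)dn , \tag{10}
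$$

where $\Omega$ is antisymmetric and invertible, and $E$ is symmetric. Variation gives $\Omega Y'=EY-\sigma b$ and $O=b\cdot Y+\kappa\sigma$. It follows that

$$
R=\kappa+b\cdot(E-\nu\Omega)^{-1}b,\qquad \nu=\lambda+\Gamma/2 . \tag{11}
$$

Suppose that all free solutions $X$ decay to the future. They then grow exponentially to the past, whereas a neighbouring scaling solution has $X$ at most linear in $n$. That solution must be the retarded one, so condition (ii) holds.

### 3.2 Passive vacuum

The work done by the force $\sigma$ up to the time $n_1$ is

$$
W(n_1)=-\int_{-\infty}^{n_1}\sigma' O\,dn . \tag{12}
$$

For the action (10), the equation of motion and $Y'\cdot\Omega Y'=0$ give

$$
W=\tfrac12Y\cdot EY-\sigma\,b\cdot Y-\tfrac12\kappa\sigma^2 .
$$

If the energy $E$ of small oscillations is positive definite, completing the square yields

$$
W(n_1)\ \ge\ -\tfrac12\,C\,\sigma(n_1)^2 , \tag{13}
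$$

with $C=\kappa+b\cdot E^{-1}b$. In this case the free frequencies are real, and the integral (4) converges for ${\rm Re}\,\nu>0$.

To see what $E>0$ means, take the Lagrangian $\frac12a^\Gamma(q'\cdot Aq'+2q'\cdot Bq-q\cdot Uq)$ with antisymmetric $B$. In terms of $Q=a^{\Gamma/2}q$ its energy is

$$
\tfrac12Q'\cdot AQ'+\tfrac12Q\cdot\left(U-\tfrac14\Gamma^2A\right)Q .
$$

Positivity requires that there be no ghost and that all masses exceed $\Gamma H/2$. In the radiation era this threshold is $H/2$.

Inequality (13) involves only $\rho$ and $H$. It says that no work can be extracted from the vacuum by a cyclic change of the matter, as is required of a medium in stable equilibrium [13]. We now take it as a definition.

A vacuum is *passive* if the integral (4) converges for ${\rm Re}\,\nu>0$ and Eq. (13) holds, with some real constant $C$, for all $n_1$ and all smooth $\sigma$ that decay exponentially to the past together with their derivatives. A passive vacuum may be dissipative, may have infinitely many modes, and need not have an action.

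### 3.3 Dispersion relation

Let us insert in Eq. (13) the real and imaginary parts of $\sigma=e^{\nu n}$, with ${\rm Re}\,\nu>0$, and add the two inequalities. The result is

$$
-\frac{{\rm Re}(\bar\nu R)}{2\,{\rm Re}\,\nu}\ge-\frac C2 ,
$$

that is, ${\rm Re}\,[\bar\nu(C-R)]\ge0$. The function $Z(\nu)=(C-R)/\nu$ is therefore analytic in the right half-plane, real on the positive axis, and has non-negative real part. By Cauer's theorem [14], every such function has the form

$$
Z(\nu)=\Pi_\infty\,\nu+\int_{[0,\infty)}\frac{\nu\,d\mu(\omega)}{\nu^2+\omega^2}, \tag{14}
$$

with $\Pi_\infty\ge0$ and a non-negative measure $\mu$ for which $\int d\mu/(1+\omega^2)$ is finite.

We introduce

$$
z=\nu^2-\tfrac14\Gamma^2=\lambda(\lambda+\Gamma),\qquad m^2=\omega^2+\tfrac14\Gamma^2 ,
$$

and subtract from $R=C-\nu Z$ its value $R(0)=1$. Using

$$
\frac{\nu^2}{\nu^2+\omega^2}-\frac{\Gamma^2}{4m^2}=\frac{z\,\omega^2}{m^2(z+m^2)},
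$$

we obtain

$$
R=1-z\,\Pi(z),\qquad
\Pi(z)=\Pi_\infty+\int\frac{d\varrho(m^2)}{z+m^2}, \tag{15}
$$

where $d\varrho=\omega^2d\mu/m^2\ge0$. For $z\ge0$ the function $\Pi$ is non-negative and non-increasing.

### 3.4 Vacuum with one mode

If Eq. (10) contains a single canonical pair, positivity of energy need not be assumed. This is the case for a scalar-tensor theory with one field and a regular first-order homogeneous Lagrangian.

We normalize $Y$ so that $\det\Omega=1$. For $2\times2$ matrices Eq. (11) becomes

$$
R=\kappa+\frac{\rm const}{z+m^2},\qquad m^2=\det E+\tfrac14\Gamma^2 .
$$

The free exponents solve $\lambda^2+\Gamma\lambda+m^2=0$, so stability is equivalent to $m^2>0$. The condition $R(0)=1$ fixes the constant:

$$
R=1-z\,\frac{1-\kappa}{z+m^2}. \tag{16}
$$

If $r\le1$, then $1-\kappa\ge0$, and Eq. (16) is of the form (15) with a single atom. Everything below therefore applies to two classes: passive vacua, and vacua with one stable mode and $r\le1$.

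## 4 Lower bound on the induced cosmological constant

### 4.1 Main inequality

Constant energy has $\lambda=3\gamma$, which corresponds to

$$
z_\Lambda=3\gamma(3\gamma+\Gamma)=\tfrac92\gamma(2+\gamma).
$$

Equations (5), (6) and (15) give two sum rules,

$$
1-r=z_\Lambda\,\Pi(z_\Lambda),\qquad
\frac{d\ln G}{d\gamma}=3\Gamma\,\Pi(0). \tag{17}
$$

Since $3\Gamma/z_\Lambda=(2-\gamma)/[\gamma(2+\gamma)]$, they combine into

$$
\frac{d\ln G}{d\gamma}-(1-r)\frac{2-\gamma}{\gamma(2+\gamma)}
=3\Gamma\int\frac{z_\Lambda\,d\varrho(m^2)}{m^2(m^2+z_\Lambda)}\ \ge\ 0 . \tag{18}
$$

This proves Eq. (1). Equality holds if and only if $\varrho=0$.

### 4.2 Radiation and cold matter

The function $(2-\gamma)/[\gamma(2+\gamma)]$ is the derivative of $\ln[\gamma/(2+\gamma)^2]$. The argument of this logarithm equals $1/9$ for dust and $3/25$ for radiation. Let $G_m=G(1)$ and $G_r=G(4/3)$, and let $\bar r$ be the supremum of $r$ on the interval. Integration of Eq. (1) gives

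$$
\frac{G_r}{G_m}\ \ge\ \left(\frac{27}{25}\right)^{1-\bar r}. \tag{19}
$$

We draw three consequences.

(i) In a self-tuning vacuum $G_r/G_m\ge27/25$. If both $G_r$ and $G_m$ differed from $1$ by less than $1/26$, their ratio would be smaller than $27/25$. Hence

$$
\max\left\{\left|\frac\Lambda\rho\right|_{\rm radiation},\ \left|\frac\Lambda\rho\right|_{\rm dust}\right\}\ \ge\ \frac1{26}. \tag{20}
$$

(ii) If $G_r=G_m$, the non-negative quantity $\Pi(0)$ must vanish throughout the interval. Then $\Pi\equiv0$ and $R\equiv1$. The equal weight of radiation and dust thus forces the same weight on constant energy.

(iii) The radiation era alone gives a bound, with no use of intermediate values of $\gamma$. There $\Gamma=1$ and $z_\Lambda=20$, and a small admixture of dust has $\lambda=1$, $z=2$. From $\Pi(2)\ge\Pi(20)$ we find

$$
R(1)\ \le\ 1-\frac{1-r}{10}. \tag{21}
$$

In a self-tuning vacuum this dust contributes to $H^2$ with at most $9/10$ of the weight of radiation.

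### 4.3 Instantaneous response

Let $\kappa$ be the limit of $R$ as $\lambda\to+\infty$, in agreement with Eq. (11). It measures the response to a sudden change of density. If it is finite, then $\Pi_\infty=0$ and $\int d\varrho=1-\kappa$.

Consider a self-tuning vacuum with finite $\kappa$. The function $t/(1+z_\Lambda t)$ is concave in $t=1/m^2$. Jensen's inequality for the probability measure $d\varrho/(1-\kappa)$ gives

$$
\frac1{z_\Lambda}=\Pi(z_\Lambda)\le\frac{\Pi(0)}{1+z_\Lambda\Pi(0)/(1-\kappa)} .
$$

This is equivalent to $-\kappa\,z_\Lambda\Pi(0)\ge1-\kappa$. Therefore

$$
\kappa<0,\qquad
\frac{d\ln G}{d\gamma}\ \ge\ \left(1+\frac1{|\kappa|}\right)\frac{2-\gamma}{\gamma(2+\gamma)} , \tag{22}
$$

with equality for one mode. A sudden increase of density must initially *lower* $H$. If this response is nowhere stronger in magnitude than in general relativity, $|\kappa|\le1$, then $G_r/G_m\ge(27/25)^2\approx1.17$.

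For fields minimally coupled to Einstein gravity the constraint is $3H^2=\rho+\rho_{\rm fields}(n,q,p)$. At fixed $(q,p)$ it gives $\kappa=1/G>0$, in conflict with Eq. (22). Thus neither a single such field, nor any finite number of them with $E>0$, can have a self-tuning scaling attractor. This obstruction applies to rolling fields, which lie outside Weinberg's theorem.

### 4.4 Two known examples

For $3H^2\propto\rho+P$ [9, 10] one has $R=1-\lambda/3\gamma$, so $r=0$. The work is

$$
W=-\frac12\left(1+\frac{\Gamma}{6\gamma}\right)\sigma^2+\frac1{3\gamma}\int_{-\infty}^{n_1}\sigma'^2dn .
$$

This vacuum is passive, with ordinary friction. Its ratio $4/3$ obeys Eq. (19).

A scalar field with potential $e^{-k\varphi}$ provides an independent check of the sum rule (17). Its scaling solution has $1/G=1-3\gamma/k^2$, and the product of its two stability exponents is $m^2=9\gamma(2-\gamma)/2G$ [15]. With $\kappa=1/G$, Eqs. (16) and (17) give $d\ln G/d\gamma=(G-1)/\gamma$. Direct differentiation of $G$ gives the same result.

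## 5 Vacuum that reaches the bound

### 5.1 Action

Let spacetime have a preferred foliation by compact slices of volume $V(t)$. We describe the vacuum by three variables $\phi$, $\beta$ and $\tau>0$, each constant on a slice, and add to the Einstein and matter actions the terms

$$
S_{\rm vac}=-\int d^4x\sqrt{-g}\left[\phi+\frac{F(\xi)}{\tau^2}\right]
-\int dt\,V\left(\tau\dot\phi+2\dot\beta\right),\qquad \xi=\beta\tau . \tag{23}
$$

The function $F$ is dimensionless, and any constant in the matter Lagrangian is absorbed by a shift of $\phi$. The pairing of $\phi$ with the four-volume is taken from Henneaux and Teitelboim [16]. The coupling to $V(t)$ is that of the cuscuton [17].

In the flat Universe, variation with respect to $\phi$, $\beta$ and $\tau$ gives, in cosmic time,

$$
\dot\tau=1-3H\tau,\qquad 6H\tau=F_\xi,\qquad \tau^3\dot\phi=2F-\xi F_\xi . \tag{24}
$$

For constant $\tau$ the first equation would reduce to the solution $H=1/3\tau_2$ of Ref. [2]. Here the relaxation time is a dynamical variable. Variation of the metric gives

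$$
3H^2=\rho+\phi+\frac F{\tau^2},\qquad
2\dot H=-(\rho+P)+\tau\dot\phi+2\dot\beta . \tag{25}
$$

The first of Eqs. (25) is preserved by the other equations and only fixes $\phi$. Let us define

$$
x=H\tau=\tfrac16F_\xi,\qquad D=x-\xi+F-3x^2,\qquad u=\tfrac12\tau^2(\rho+P).
$$

Differentiating $x-\xi=\tau(H-\beta)$ and using Eqs. (24) and (25), we obtain the closed system

$$
x\,(x-\xi)'=D-u,\qquad (\ln\tau)'=\frac1x-3 . \tag{26}
$$

Matter enters only through $\rho+P$. Constant energy drops out exactly, and not only in linear order.

### 5.2 Extremal Friedmann law

Let us take $F=3\xi^2+D_0$ with a constant $D_0>0$. Then $x=\xi$, and the first of Eqs. (26) becomes $\tau^2(\rho+P)=2D_0$. This gives $(\ln\tau)'=\frac32(1+c^2)$, where $c^2=dP/d\rho$. The second equation then yields $x=2/[3(3+c^2)]$. Hence, for any matter with $\rho+P>0$ and $c^2>-3$,

$$
3H^2=G_m\,\frac{9\,(\rho+P)}{(3+c^2)^2},\qquad G_m=\frac{2}{27D_0}. \tag{27}
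$$

For constant $\gamma$ we find $G=9\gamma G_m/(2+\gamma)^2$, so that $G_r/G_m=27/25$.

The source $s=e^{\lambda n}$ gives $\delta\ln(\rho+P)=(1-\lambda/3\gamma)s$ and $\delta c^2=-(\lambda/3)\,\delta\ln(\rho+P)$. Therefore

$$
R=\left(1-\frac\lambda{3\gamma}\right)\left(1+\frac{2\lambda}{3(2+\gamma)}\right)=1-\frac z{z_\Lambda}. \tag{28}
$$

This means $O=C\sigma-\sigma''/z_\Lambda$ with $C=1+\Gamma^2/4z_\Lambda$, and so

$$
W=-\tfrac12C\sigma^2+\frac{\sigma'^2}{2z_\Lambda}.
$$

The vacuum is passive and self-tuning, and it saturates Eq. (1). For $G_m=25/26$ it has $\Lambda/\rho=-1/26$ in the matter era and $\Lambda/\rho=+1/26$ in the radiation era. The constants $27/25$ and $1/26$ are therefore the best possible.

### 5.3 All responses of a vacuum with one mode

Now let $F_{\xi\xi}=6/(1+\zeta)$ with a function $\zeta>0$. The variable $\beta$ can then be eliminated in favour of $p_n=-6a^3(H-\beta)$. One canonical pair, $(\phi,-V\tau)$, remains.

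In this case $d(x-\xi)=-\zeta\,dx$ and $dD=\zeta(6x-1)\,dx$. Equations (26) have the scaling solution

$$
x=\frac2{3(2+\gamma)},\qquad u=D(x),\qquad
G=\frac{2\gamma}{3(2+\gamma)^2D}. \tag{29}
$$

On this solution $6x-1=\Gamma x$. Perturbations proportional to $e^{\lambda n}$ obey

$$
\delta\ln\tau=-\frac{\delta x}{\lambda x^2},\qquad
D\,\delta\ln u=\zeta x(\lambda+\Gamma)\,\delta x,\qquad
\delta\ln u=2\,\delta\ln\tau+\left(1-\frac\lambda{3\gamma}\right)s .
$$

With $h=2\delta x/x-2\,\delta\ln\tau$ these equations give

$$
R=\frac{1-z/z_\Lambda}{1+z/m^2},\qquad m^2=\frac{z_\Lambda}{\zeta G}>0 . \tag{30}
$$

The solution is stable and self-tuning.

Conversely, let $G(\gamma)$ be any smooth positive function with

$$
\frac{d}{d\gamma}\left[\frac{(2+\gamma)^2\,G}{\gamma}\right]>0,\qquad 1\le\gamma\le\tfrac43 . \tag{31}
$$

Equation (29) defines a positive function $D(x)$ with $dD/dx>0$ on $1/5\le x\le2/9$. We set

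$$
\zeta=\frac{dD/dx}{6x-1}>0,\qquad \xi=\int(1+\zeta)\,dx,\qquad F=\int6x\,d\xi ,
$$

and fix the additive constant in $F$ by the value of $D$ at one point. The action (23) then has exactly the prescribed $G(\gamma)$.

On the other hand, a self-tuning vacuum with one stable mode has $\varrho\ne0$, so that Eq. (18) implies Eq. (31). Condition (31) is thus necessary and sufficient in this class.

## 6 Vacuum that is not passive

With two modes, stability alone is not enough for the bound. In the radiation era consider

$$
R=-\frac25-\frac{7/5}{z+1}+\frac{56/5}{z+4}. \tag{32}
$$

It arises from Eq. (10) for two stable oscillators, one of which has negative energy. It equals $1$ at $z=0$ and at $z=2$, and vanishes at $z=20$, in violation of Eq. (21). Some energy condition is therefore needed.

A weaker restriction follows from causality and stability alone, by an argument familiar from feedback theory [18]. Suppose that in the radiation era $R(1)=1$ and $R(4)=0$. The function $(1-R)(\lambda+1)/(\lambda-1)$ is analytic and polynomially bounded for ${\rm Re}\,\lambda\ge0$. It equals $5/3$ at $\lambda=4$, and on the imaginary axis its modulus is $|1-R|$. The Phragmén–Lindelöf principle gives

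$$
\sup_{\omega\in\mathbb R}\,|R(i\omega)-1|\ \ge\ \tfrac53 . \tag{33}
$$

A vacuum that hides its adjustment from dust and radiation must reveal it in the response to an oscillating density.

## 7 Discussion

The thermodynamic picture of Ref. [2] suggests that the cosmological constant is neither huge nor zero, but comparable to the density of matter. For the vacua considered here the first property implies the other two. A vacuum that ignores constant energy cannot be inert, and it acquires an energy of at least $\rho/26$ in magnitude in one of the two eras. The bound does not depend on the microscopic structure of the vacuum.

The effect is within reach of observation. Nucleosynthesis gives $G_{\rm BBN}/G_N=0.99^{+0.06}_{-0.05}$ at $2\sigma$ [19]. If we identify this ratio with $G_r$, self-tuning requires $G_m\lesssim0.97$, and $G_m\lesssim0.90$ if $|\kappa|\le1$. The vacuum energy in the matter era would then be negative. These numbers are only indicative, since the quoted analysis takes $G$ constant during nucleosynthesis. A proper test would extend the analysis of Ref. [20] and would need the inhomogeneous perturbations of a definite model.

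We have treated only homogeneous Universes, and have not explained the present acceleration. The bound (19) also uses scaling solutions for all $\gamma$ between dust and radiation, while Eq. (21) does not. The following cases are not covered:

(i) a vacuum that contains a scale close to that of matter–radiation equality, or whose Newton constant keeps running;

(ii) a vacuum in which the matter era is only a transient stage;

(iii) a vacuum with several modes and an energy that is not positive, as in Sec. 6, which includes modes lighter than $\Gamma H/2$;

(iv) a constraint imposed on the whole history of the Universe, as in sequestering [21, 22], or a direct coupling of the vacuum variables to matter.

An adjustment mechanism that reproduces the standard Friedmann equation for every mixture of radiation and dust must give up one of our assumptions in some such way.
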